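# The Atiyah–Segal theorem for surface groups with Banach algebra coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramras used Yang–Mills theory to show that the unitary deformation $K$-theory of an aspherical surface group agrees, in positive degrees, with the $K$-theory of the surface. We prove that this remains true when $U(n)$ is replaced by the unitary groups of any unital real or complex $C^*$-algebra, or by any of the families of classical Lie groups, compact or not. For surfaces of negative Euler characteristic it holds for the general linear and unitary groups of every Banach algebra with involution, and we compute the discrepancy in degree zero. Some hypothesis is needed for the torus: we construct a Banach algebra for which the statement fails in every positive degree.

## 1. Introduction

In this paper we ask how much of the Atiyah–Segal theorem for surface groups depends on the structure group. Carlsson's deformation $K$-theory $K^{\mathrm{def}}(\Gamma)$ is assembled from the spaces $\mathrm{Hom}(\Gamma,U(n))$, and it plays for an infinite group the part that the representation ring plays in [AS]. Ramras [R1, Theorem 5.1] proved that $K^{\mathrm{def}}_m(\pi_1M)\cong K^{-m}(M)$ for every closed aspherical surface $M$ and every $m>0$. His proof uses the Yang–Mills flow and Uhlenbeck compactness, and so is tied to compact Lie groups.

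Let $A$ be a unital real Banach algebra with involution, and let $U_n(A)$ be the group of unitary $n\times n$ matrices over $A$. No positivity is assumed. These groups therefore include $GL_n(\mathcal B)$ for every unital Banach algebra $\mathcal B$, and the noncompact groups $GL_n(\mathbb R)$, $GL_n(\mathbb C)$, $U(n,n)$, $Sp_{2n}(\mathbb R)$ and so on, whose coefficient algebras we call *classical*. Using $U_n(A)$ in place of $U(n)$ gives groups $K^{\mathrm{def}}_m(\Gamma;A)$ and an Atiyah–Segal map
$$\alpha_m\colon K^{\mathrm{def}}_m(\pi_1M;A)\longrightarrow K^{-m}(M;A):=\pi_m\,\mathrm{Map}(M,\mathbb Z\times BU_\infty(A)).$$
For a $C^*$-algebra $A$ and $m>0$, the target is the operator $K$-group $K_m(C(M,A))$. Our main result is the following.

**Theorem 5.1.** *Let $M$ be a closed, connected, aspherical surface and $A$ a Banach $*$-algebra. If $M$ is the torus or the Klein bottle, assume that $A$ is a real or complex $C^*$-algebra, or is classical. Then $\alpha_m$ is an isomorphism for $m>0$ and is injective for $m=0$.*

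The full statement in Section 5 says more. Already before group completion, $\mathrm{Hom}(\pi_1M,U_\infty(A))$ is weakly equivalent to a union of components of $\mathrm{Map}_*(M,BU_\infty(A))$. When $\chi(M)<0$, the map $\alpha_0$ is onto for non-orientable $M$, and for orientable $M$ its cokernel is the image of a determinant $\pi_1U_\infty(A)\to A/[A,A]$. Thus the degree-zero failure found in [R1] is caused by the trace on $\mathbb C$. It disappears for $C^*$-algebras without tracial states, and for the real symplectic groups.

It is natural to hope that the extra hypothesis in Theorem 5.1 can be dropped. It cannot.

**Theorem 6.1.** *There is a unital complex Banach algebra $\mathcal B$ such that, for the torus and the groups $GL_n(\mathcal B)$, the kernel of $\alpha_m$ has an element of infinite order for every $m>0$.*

We do not settle the case of the Klein bottle with general Banach coefficients. Nor do we determine the image of $\alpha_0$ for the two flat surfaces with general $C^*$-coefficients.

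For $A=\mathbb C$, the torus case of Theorem 5.1 is due to Lawson [L1, L2], and the general case to Ramras [R1]. Ramras later showed that $\mathrm{Hom}(\pi_1M,U(n))\to\mathrm{Map}_*(M,BU(n))$ is highly connected onto the components it meets [R2], and constructed $\alpha$ for the groups $U(n)$ and $GL_n(\mathbb C)$ [R3]. The Morse theory of Atiyah and Bott [AB] is available for other compact groups. For $GL_n(\mathbb C)$ and $U(p,q)$, Bradlow, García-Prada and Gothen [BGG] computed a range of homotopy groups of the smooth moduli spaces of Higgs bundles. Our theorem gives no range in finite rank, and in this generality there is none: Hitchin's components [H] show that injectivity on $\pi_0$ fails for $GL_n(\mathbb R)$ in every rank $n\ge3$.

In operator algebras, recent Atiyah–Segal theorems concern approximate representations; see Willett [W] and the work discussed there. Bunke [Bu] compares spaces of genuine homomorphisms out of a separable $C^*$-algebra with $E$-theory, and obtains an equivalence when that algebra is nuclear, quasidiagonal and semiprojective. This does not cover $C(T^2)$, which is not semiprojective, or hyperbolic surface groups, which are not amenable.

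The proof of Theorem 5.1 uses no gauge theory. When $\chi(M)<0$, we correct the failure of the surface relation by adding handles, and then remove the handles by regarding the enlarged surface as a cyclic cover of $M$. For the flat surfaces we first make the failure small, and then remove it by cutting and gluing along the spectrum of one generator.

The paper is arranged as follows. Section 2 defines the theory and reduces the main theorem to a statement about the relator map. That statement is proved in Section 3 for $\chi(M)<0$ and in Section 4 for $\chi(M)=0$. Section 5 contains the main theorem and its consequences, and Section 6 the counterexample. An appendix proves a fact about commutators in Banach–Lie groups.

## 2. Deformation K-theory with coefficients

In this section we set up the objects to be compared and deal with group completion.

### 2.1. Coefficients

A *Banach $*$-algebra* is a unital real Banach algebra $A$ with a continuous, $\mathbb R$-linear, product-reversing involution. We write
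$$G_n=U_n(A)=\{g\in M_n(A): g^*g=gg^*=1\}.$$
This is a Banach–Lie group containing $O(n)$, and its Lie algebra $\mathfrak g_n$ consists of the skew matrices. There are three main sources of examples.

(i) Unital real or complex $C^*$-algebras.

(ii) The algebra $\mathcal B\times\mathcal B^{\mathrm{op}}$ with the exchange involution, for a unital Banach algebra $\mathcal B$. Here $G_n=GL_n(\mathcal B)$.

(iii) *Classical* algebras. By this we mean finite-dimensional ones that carry a second involution $\dagger$, commuting with $*$, for which they are real $C^*$-algebras. The algebras $\mathbb R,\mathbb C,\mathbb H$ with conjugation give $O(n),U(n),Sp(n)$, and (ii) gives the three families of general linear groups. The adjoints of hyperbolic Hermitian and of symplectic forms on a plane give $O(n,n)$, $U(n,n)$, $Sp(n,n)$, $Sp_{2n}(\mathbb R)$ and $Sp_{2n}(\mathbb C)$. The remaining involutions on $\mathbb C$ and $\mathbb H$ give $O_n(\mathbb C)$ and $O^*(2n)$.

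We often use *Whitehead's homotopy* $(g\oplus1)r_t(1\oplus g^{-1})r_t^{-1}$ from $g\oplus g^{-1}$ to $1$, where $r_t$ rotates the two blocks through the angle $t\in[0,\pi/2]$. It depends continuously on $g$. A subscript $\infty$ denotes the mapping telescope under block sum with $1$. Whitehead's homotopy shows that $\pi_0G_\infty$ is abelian.

### 2.2. The Atiyah–Segal map

As in [R1], block sum makes
$$\mathcal M(\Gamma)=\coprod_{n\ge0}EG_n\times_{G_n}\mathrm{Hom}(\Gamma,G_n)$$
a homotopy commutative topological monoid. We put $K^{\mathrm{def}}(\Gamma;A)=\Omega B\mathcal M(\Gamma)$ and denote its homotopy groups by $K^{\mathrm{def}}_m(\Gamma;A)$.

We use the group completion theorem [MS, RW] in two forms. First, the homology of $\Omega B\mathcal M$ is the localization of $H_*(\mathcal M)$ at $\pi_0\mathcal M$. Second, suppose that every element of $\pi_0\mathcal M$ is a summand of the class of a trivial representation. Then the map from the telescope $\mathcal M_\infty$ to $\Omega B\mathcal M$ is acyclic. In particular, it is a weak equivalence if the fundamental groups of $\mathcal M_\infty$ are abelian.

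It follows that $K^{\mathrm{def}}(1;A)\simeq\mathbb Z\times BG_\infty$. The evaluation maps $B\Gamma\times\big(EG_n\times_{G_n}\mathrm{Hom}(\Gamma,G_n)\big)\to BG_n$ respect block sum, so they induce
$$\alpha\colon K^{\mathrm{def}}(\Gamma;A)\to\mathrm{Map}(B\Gamma,\mathbb Z\times BG_\infty).$$

### 2.3. Relative discs

Let $M$ be a closed, connected, aspherical surface, obtained by attaching a 2-cell to a wedge of $r$ circles along a word $\mu$. Write $\pi=\pi_1M$, and regard $\mu$ as a map $G_n^r\to G_n$. Its fibre and homotopy fibre over $1$ are
$$R_n=\mathrm{Hom}(\pi,G_n),\qquad P_n=\{(\rho,\gamma):\rho\in G_n^r,\ \gamma\text{ a path from }1\text{ to }\mu(\rho)\}.$$
We identify $R_n$ with the subspace of $P_n$ where $\gamma$ is constant.

**Lemma 2.1.** *The map $R_n\to\mathrm{Map}_*(M,BG_n)$ is weakly equivalent, naturally in the group $G_n$, to the inclusion $R_n\subset P_n$.*

*Proof.* The group $\pi$ is the pushout of $1\leftarrow\mathbb Z\to F_r$. Since $M$ is aspherical, the classifying spaces form a homotopy pushout, which $\mathrm{Map}_*(-,BG_n)$ turns into a homotopy pullback. Now use that the natural map $\mathrm{Hom}(\Gamma,G_n)\to\mathrm{Map}_*(B\Gamma,BG_n)$ is a weak equivalence for $\Gamma=1,\mathbb Z,F_r$. ∎

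A *relative disc* is a map $(D,\partial D)\to(P_n,R_n)$, where $D$ is a disc of dimension at least one. It is *stably compressible* if, in $(P_N,R_N)$ for some $N\ge n$, it is homotopic through maps of pairs to a map into $R_N$. A class in the abelian group $[M,BG_\infty]$ is *flat* if it comes from a representation.

**Proposition 2.2.** *Suppose that every relative disc is stably compressible. Then $R_\infty\to\mathrm{Map}_*(M,BG_\infty)$ is a weak equivalence onto a union of components, and the flat classes form a subgroup. Moreover $\alpha_m$ is an isomorphism for $m>0$, and $\alpha_0$ is injective with image $\mathbb Z\times\{\text{flat classes}\}$.*

*Proof.* The hypothesis makes $\pi_m(P_\infty,R_\infty)$ trivial for all $m\ge1$ and all basepoints. With Lemma 2.1, this gives the first assertion.

The flat classes form a submonoid. It contains the subgroup $C$ generated by the classes pulled back along maps $M\to S^1$. Put $V=[M,BG_\infty]/C$, and consider the natural exact sequence
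$$H^2(M;\pi_1G_\infty)\to[M,BG_\infty]\to H^1(M;\pi_0G_\infty).\tag{1}$$
If $M$ is orientable, then $C$ maps onto the last term. So $V$ is a quotient of the first term, and an orientation-reversing homeomorphism acts on $V$ by $-1$. If $M$ is non-orientable, then $2$ kills both the first term and the cokernel of $C\to H^1(M;\pi_0G_\infty)$, so $4V=0$. In either case the negative of a flat class is flat.

Since $\pi_0R_\infty\to[M,BG_\infty]$ is injective, every element of $\pi_0\mathcal M(\pi)$ is now a summand of the class of a trivial representation. Comparing fibrations over $BG_\infty$ shows that $\mathcal M(\pi)_\infty$ is weakly equivalent to the union of the flat components of $\mathrm{Map}(M,\mathbb Z\times BG_\infty)$. Its fundamental groups are therefore abelian, and the group completion theorem identifies it with $K^{\mathrm{def}}(\pi;A)$. ∎

## 3. Handles and cyclic covers

The aim of this section is the following result.

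**Proposition 3.1.** *If $\chi(M)<0$, then for every Banach $*$-algebra $A$, every relative disc is stably compressible.*

Put $l=-\chi(M)$. The surface $M$ is a connected sum of a torus with another surface, so we may take
$$\mu=[a,b]\,w(x),\qquad [a,b]=aba^{-1}b^{-1},\quad x=(x_1,\dots,x_l).$$
Here $w=[x_1,x_2]\cdots[x_{l-1},x_l]$ if $M$ is orientable, and $w=x_1^2\cdots x_l^2$ otherwise. Introduce further $l$-tuples $y=(y_2,\dots,y_k)$ and put
$$\mu_k(y,a,b,x)=w(y_k)\cdots w(y_2)\,\mu(a,b,x).$$
This is the relator of a surface that both pinches onto $M$ and covers $M$ with degree $k$. The first lemma says that pulling back along the pinch map and then inducing along the cover is stably the identity.

**Lemma 3.2.** *Let $k$ be odd. There is a continuous map $T\colon G_n^{(k-1)l+r}\to G_{(2k-1)n}^r$ with $\mu\circ T=\mu_k\oplus1$. Its restriction to $y=1$ is homotopic to the stabilization map, through maps $T_s$ with $\mu\circ T_s=\mu\oplus1$.*

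*Proof.* Put $c=aba^{-1}$ and $w_i=w(c^{-1}y_ic)$ for $2\le i\le k$. Put $a_1=a_{k+1}=a$, and define $a_i=w_i^{-1}a_{i+1}$ for $i=k,\dots,2$. Let $\sigma$ be the block permutation matrix with
$$\sigma\,\mathrm{diag}(d_1,\dots,d_k)\,\sigma^{-1}=\mathrm{diag}(d_2,\dots,d_k,d_1).$$
Define
$$\hat a=\mathrm{diag}(a_1,\dots,a_k),\qquad\hat b=(b\oplus1)\sigma,\qquad\hat x=\mathrm{diag}(x,c^{-1}y_2c,\dots,c^{-1}y_kc).$$
Then $\mu(\hat a,\hat b,\hat x)$ is block diagonal. For $i\ge2$ its $i$th block is $a_ia_{i+1}^{-1}w_i=1$. Its first block is
$$ab\,a_2^{-1}b^{-1}w(x)=c\,w_k\cdots w_2\,c^{-1}\,[a,b]\,w(x)=\mu_k(y,a,b,x).$$
Let $T$ be the block sum of $(\hat a,\hat b,\hat x)$ with $k-1$ copies of the representation $(a^{-1},1,1)$.

When $y=1$ we have $\hat a=a\oplus\dots\oplus a$, which commutes with the group $SO(k)$ acting on the blocks. Since $k$ is odd, $\sigma$ lies in $SO(k)$. We can therefore move $\sigma$ to $1$ without changing $[\hat a,\hat b]$. The result is
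$$(a,b,x)\oplus(a,1,1)^{\oplus(k-1)}\oplus(a^{-1},1,1)^{\oplus(k-1)}.$$
Whitehead's homotopy deforms the added summands, through representations, to the trivial one. ∎

Let $H$ be the Banach–Lie group of maps $D\to G_n$ that equal $1$ on $\partial D$. A tilde will denote the universal cover of the identity component. For a map $(\rho,\gamma)\colon(D,\partial D)\to(P_n,R_n)$, we view $\gamma$ as a path in $H$ starting at $1$. It thus defines an element $\tilde\gamma\in\tilde H$. In the next lemma we also allow $D$ to be a point, with $\partial D$ empty.

**Lemma 3.3.** *If $\tilde\gamma^{-1}$ is a product of values of the word $w$ in $\tilde H$, then $(\rho,\gamma)$ is stably compressible.*

*Proof.* Choose paths $y_2(s),\dots,y_k(s)$ in $H^l$, starting at $1$, such that the path $W(s)=w(y_k(s))\cdots w(y_2(s))$ represents $\tilde\gamma^{-1}$. We may assume that $k$ is odd. Let $P'$ and $R'$ be the homotopy fibre and fibre of $\mu_k$ over $1\in G_n$. The formula
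$$s\longmapsto\big((y(s),\rho),\ t\mapsto W(st)\gamma(t)\big)$$
defines a homotopy of maps $D\to P'$ that is fixed on $\partial D$. At $s=1$ the path $W\gamma$ is a contractible loop in $H$. Contracting it, we reach a map into $R'$.

By Lemma 3.2, $T$ induces a map of pairs $(P',R')\to(P_{(2k-1)n},R_{(2k-1)n})$, and its restriction to $(P_n,R_n)$ is homotopic to stabilization. Apply this map to the homotopy just constructed. ∎

In the orientable case we need a test for membership in the commutator subgroup. Throughout, $[A,A]$ and $[\mathfrak g,\mathfrak g]$ are linear spans of commutators, with no closure taken. By Proposition 7.1, for each of the Banach–Lie groups $G$ considered here there is a homomorphism
$$\Delta_G\colon\tilde G\to\mathfrak g/[\mathfrak g,\mathfrak g],\qquad\Delta_G(\exp\xi)=\xi,$$
whose kernel is the commutator subgroup. Composing with the matrix trace gives a version of the de la Harpe–Skandalis determinant [HS],
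$$\mathrm{Det}\colon\tilde G_n\to A/[A,A].$$
Evaluating on exponentials shows that $\mathrm{Det}$ is compatible with stabilization, and that it is invariant under conjugation by every element of $G_n$.

**Lemma 3.4.** *For $n\ge3$ the trace $\mathfrak g_n/[\mathfrak g_n,\mathfrak g_n]\to A/[A,A]$ is injective.*

*Proof.* For $i\ne j$ write $\langle c\rangle_{ij}=cE_{ij}-c^*E_{ji}$. For distinct $i,j,k$ we have
$$[\langle c\rangle_{ij},\langle1\rangle_{jk}]=\langle c\rangle_{ik},\qquad[\langle c\rangle_{ij},\langle d\rangle_{ji}]=(cd-(cd)^*)E_{ii}-(dc-(dc)^*)E_{jj}.$$
The first identity, together with the second for $d=1$, shows that each $\xi\in\mathfrak g_n$ is congruent to $(\mathrm{tr}\,\xi)E_{11}$ modulo brackets. The second identity then gives $(e-e^*)E_{11}\equiv0$ for all $e\in[A,A]$. If $\mathrm{tr}\,\xi\in[A,A]$, take $e=\frac12\mathrm{tr}\,\xi$. ∎

*Proof of Proposition 3.1.* Let $(\rho,\gamma)$ be a relative disc. We verify the hypothesis of Lemma 3.3.

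Suppose that $M$ is non-orientable. Every element of $\tilde H$ is a product of exponentials. Each exponential is a square, and each square is a value of $w$, so we are done.

Suppose that $M$ is orientable. Every commutator is a value of $w$, so it is enough to show that $\Delta_H(\tilde\gamma)=0$. We may assume that $n\ge3$ and, after a homotopy, that a collar of $\partial D$ is mapped into $R_n$. Subdividing the path $\gamma$ gives
$$\tilde\gamma=\exp\xi_1\cdots\exp\xi_p,$$
where the $\xi_i\colon D\to\mathfrak g_n$ vanish on the collar. Put $\xi=\sum\xi_i$.

We first work in the larger group $H'=C(D,G_n)=U_n(C(D,A))$. Contracting $D$ to a point $z_0\in\partial D$ gives a path $\rho_t$ in $(H')^r$ from the constant map $\rho_0=\rho(z_0)$ to $\rho$. The paths $\gamma$ and $\mu(\rho_t)$ have the same endpoints. Both lie in the contractible subgroup of maps sending $z_0$ to $1$, so they define the same element of $\tilde H'$.

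Write $\rho_t=\rho_0\zeta_t$ coordinatewise. Since $\mu(\rho_0)=1$, the path $\mu(\rho_t)$ is a product of constant conjugates of the coordinates of $\zeta_t$ and their inverses. Each coordinate occurs once with each sign. Hence this path has determinant zero, and Lemma 3.4 gives a finite sum $\xi=\sum_j[p_j,q_j]$ with $p_j,q_j\in C(D,\mathfrak g_n)$.

Finally, choose a continuous real function $f$ on $D$ that vanishes on $\partial D$ and equals $1$ off the collar. Then
$$\xi=f^2\xi=\sum_j[fp_j,fq_j]$$
is a sum of brackets in the Lie algebra of $H$. Thus $\Delta_H(\tilde\gamma)=0$. ∎

## 4. The torus and the Klein bottle

Covers of the flat surfaces have no extra handles, so a different argument is required.

**Proposition 4.1.** *Let $M$ be the torus or the Klein bottle, and let $A$ be a real or complex $C^*$-algebra, or classical. Then every relative disc is stably compressible.*

The group $\pi$ has the single relation $ba^\varepsilon b^{-1}=a$, where $\varepsilon=1$ for the torus and $\varepsilon=-1$ for the Klein bottle. Taking $\mu=ba^\varepsilon b^{-1}a^{-1}$ and $\ell(t)=\gamma(t)a$, we may write
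$$P_n=\{(b,\ell):\ b\in G_n,\ \ell\colon[0,1]\to G_n,\ \ell(1)=b\,\ell(0)^\varepsilon b^{-1}\}.$$
The subspace $R_n$ is the locus where $\ell$ is constant.

### 4.1. Approximate representations

Until Section 4.3, $A$ is a $C^*$-algebra. The distance between two pairs of matrices is the larger of the two norm distances. When $y^*y$ is invertible we put $\nu(y)=y(y^*y)^{-1/2}$.

The *defect* of $(a,b)\in G_n^2$ is $\|ba^\varepsilon b^{-1}-a\|$. Let $Q_n$ be the space of pairs of defect less than $1$. The path $\ell(t)=\nu((1-t)a+t\,ba^\varepsilon b^{-1})$ gives inclusions $R_n\subset Q_n\subset P_n$.

For $c\in G_n$ and $N$ even, define a representation
$$\Theta_N(c)=\big(\mathrm{diag}(c,c^\varepsilon,\dots,c,c^\varepsilon),\,S\big)\in R_{Nn},$$
where $S$ is the cyclic shift $(S\xi)_j=\xi_{j+1}$ of the $N$ blocks.

Call a family of representations over $D$ *negligible* if it is homotopic to the constant trivial family. Sums and pointwise conjugates of negligible families are negligible. Adding one to a relative disc amounts, up to homotopy, to stabilizing it.

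For any map $c\colon D\to G_n$, the family $\Theta_N(c)\oplus\Theta_N(c^{-1})$ is negligible. Indeed, it is conjugate to $\Theta_N(c\oplus c^{-1})$, which Whitehead's homotopy deforms to $(1,S)$. The blocks now have even size, so $S$ lies in a special orthogonal group and can be moved to $1$.

**Lemma 4.2.** *Let $0<\delta<1/2$. After stabilization, every relative disc is homotopic to one with values in $Q_n$ and defect less than $\delta$.*

*Proof.* Let the disc be $(b,\ell)$. Choose $k$ so that on each interval $I_i=[i/k,(i+1)/k]$ the path $\ell$ has diameter less than $\delta$, at every point of $D$. For $0<i<k$ put $c_i=\ell(i/k)$, and add $\Theta_2(c_i)\oplus\Theta_2(c_i^{-1})$ to the disc.

Call the result $(\hat b,L)$. The path $L$ is block diagonal. Its block number $0$ is $\ell$, and all other blocks are constant in $t$. Number the blocks so that block $i$ equals $c_i$ for $0<i<k$.

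Let $r_i(s)$ rotate blocks $0$ and $i$ through the angle $s\pi/2$. It commutes with $L(i/k)$. Put $q_i(s)=r_1(s)\cdots r_i(s)$, with $q_0(s)=1$, and define
$$L_s(t)=q_i(s)L(t)q_i(s)^{-1}\quad(t\in I_i),\qquad b_s=q_{k-1}(s)\,\hat b.$$
The pieces of $L_s$ agree at the points $i/k$, and $L_s(1)=b_sL_s(0)^\varepsilon b_s^{-1}$. If $\ell$ is constant then so is $L_s$. Hence this is a homotopy of relative discs.

The path $L_1$ is block diagonal, and during $I_i$ only block $i$ moves. It therefore has diameter less than $\delta$. Linear interpolation followed by $\nu$ deforms it, with endpoints fixed, to the path used in the definition of $Q_n$. ∎

The cyclic permutation in the next proof is a standard device from stable uniqueness theorems; compare [D].

**Lemma 4.3.** *For every $\eta>0$ there is $\delta>0$, independent of $n$, with the following property. If $\phi\colon(D,\partial D)\to(Q_n,R_n)$ has defect less than $\delta$, then for some negligible family $\Xi$, the family $\phi\oplus\Xi$ lies within $3\eta$ of a continuous family of representations.*

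*Proof.* Let $(a,b)$ have defect less than $\delta$, and let $N$ be even. Fix $O\in O(N)$ whose first column has all entries $N^{-1/2}$, and put
$$W=\mathrm{diag}(1,b,\dots,b^{N-1})\,O.$$
The first block column $V$ of $W$ has entries $N^{-1/2}b^j$. Since $\|b^jab^{-j}-a^{\varepsilon^j}\|\le j\delta$, we have
$$\|\mathrm{diag}(a,a^\varepsilon,\dots)V-Va\|\le N\delta,\qquad\|SV-Vb\|\le2N^{-1/2}.$$
The matrices being intertwined are unitary, so the same estimates hold for their adjoints. Choose $N$ large and then $\delta$ small. Then the representation $\Theta'(a,b)=W^*\Theta_N(a)W$ lies within $\eta$ of a pair of block diagonal matrices whose first block is $(a,b)$.

Contracting $D$ to a boundary point gives families $\phi_j=(a_j,b_j)$, $0\le j\le p$, of defect less than $\delta$. Here $\phi_0$ is a constant representation, $\phi_p=\phi$, and consecutive families are within $\eta$ of each other. The family
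$$\Xi=\bigoplus_{j=1}^p\big(\Theta'(\phi_j)\oplus\Theta_N(a_j^{-1})\big)$$
is negligible.

Up to an error $\eta$ each, $\phi\oplus\Xi$ and $\phi_0\oplus\Xi$ are block diagonal. They contain the blocks $(\phi_p,\phi_1,\dots,\phi_p)$ and $(\phi_0,\phi_1,\dots,\phi_p)$ respectively, and their other blocks agree. A cyclic permutation turns the second list into $(\phi_p,\phi_0,\dots,\phi_{p-1})$, which is within $\eta$ of the first. So a conjugate of $\phi_0\oplus\Xi$ is the required family. ∎

### 4.2. Gluing along the spectrum

We must also join nearby representations by short paths, uniformly in the algebra. For commuting matrices, questions of this kind were studied by Loring and Vides [LV].

**Lemma 4.4.** *For every $\epsilon_0>0$ there is $\delta>0$ such that, in any unital real or complex $C^*$-algebra, two unitary representations $(a,b)$ and $(a',b')$ of $\pi$ at distance less than $\delta$ are joined by a path of unitary representations staying within $\epsilon_0$ of $(a,b)$.*

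*Proof.* Fix a small $\eta>0$, and parametrize the circle by the angle $\theta\in[-\pi,\pi]$. Choose finitely many continuous functions $f_j\ge0$ with $\sum f_j^2=1$, each supported in an arc of length $\eta$, which are permuted by $\theta\mapsto-\theta$.

For $t\in[-\eta,\pi+\eta]$, let $\chi_t$ equal $0$ for $|\theta|\le t-\eta$, equal $1$ for $|\theta|\ge t+\eta$, and be linear in $|\theta|$ in between. Put $g_t=(\chi_t(1-\chi_t))^{1/4}$.

Define $\kappa_t\colon S^1\to S^1$ on $\theta\in[0,\pi]$ in two steps. First collapse $[t-\eta,t+\eta]$ to $t$, moving all other points a distance $\eta$ towards $t$. Then send $(-\infty,2\eta]$ to $0$ and $[\pi-2\eta,\infty)$ to $\pi$, interpolating linearly. Extend $\kappa_t$ so that it commutes with inversion. It moves points by at most $4\eta$, and it is constant on the support of each $f_jg_t$.

Put
$$e_t=\sum_j(f_jg_t)(a)\,(f_jg_t)(a'),\qquad h_t=\begin{pmatrix}\chi_t(a)&e_t\\e_t^*&1-\chi_t(a')\end{pmatrix},\qquad v_t=\begin{pmatrix}\chi_t(a)^{1/2}\\(1-\chi_t(a))^{1/2}\end{pmatrix}.$$
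In the real case we compute in the complexification. By the symmetry of our choices, these elements and $\kappa_t(a),\kappa_t(a')$ are real. The constancy property of $\kappa_t$ gives $\kappa_t(a)e_t=e_t\kappa_t(a')$. So $h_t$ commutes *exactly* with $k_t=\kappa_t(a)\oplus\kappa_t(a')$.

If $a'=a$, then $h_t$ is the projection $v_tv_t^*$. For fixed $\eta$, the functions used form a compact subset of $C(S^1)$. Approximating them by Laurent polynomials shows that $\|h_t-v_tv_t^*\|\to0$ as $\delta\to0$, uniformly in $t$ and in the algebra.

Let $p_t$ be the spectral projection of $h_t$ for $(1/2,\infty)$, and put $w_t=\nu(p_tv_t)$. Then $w_t$ is an isometry close to $v_t$, and $w_tw_t^*=p_t$. Define
$$a_t=w_t^*k_tw_t,\qquad y_t=w_t^*(b\oplus b')w_t.$$
Since $p_t$ commutes with $k_t$, the element $a_t$ is unitary. Since $(b\oplus b')k_t^\varepsilon=k_t(b\oplus b')$, we have $y_ta_t^\varepsilon=a_ty_t$.

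The unitary $b$ commutes with even functions of $a$. So for small $\delta$, the element $y_t$ is close to $b$, and $a_t$ is close to $\kappa_t(a)$. As $y_t^*y_t$ commutes with $a_t$, the pair $(a_t,\nu(y_t))$ is a unitary representation. It depends continuously on $t$.

At $t=-\eta$ this pair is $(\kappa_t(a),b)$, and at $t=\pi+\eta$ it is $(\kappa_t(a'),b')$. Deforming $\kappa_t$ linearly to the identity joins these two pairs to $(a,b)$ and $(a',b')$. It remains to choose $\eta$, and then $\delta$, small enough. ∎

*Proof of Proposition 4.1 for $C^*$-algebras.* By Lemmas 4.2 and 4.3, we may assume that the relative disc is a map $\phi\colon(D,\partial D)\to(Q_n,R_n)$ lying as close as we like to a map $\psi\colon D\to R_n$.

Apply Lemma 4.4 in the algebra $C(\partial D,M_n(A))$ to the restrictions of $\psi$ and $\phi$. Insert the resulting homotopy into a thin collar of $\partial D$. This gives a map $\psi'\colon D\to R_n$ that equals $\phi$ on $\partial D$ and lies within $1/20$ of $\phi$.

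The pairs $\nu((1-s)\phi+s\psi')$ stay within $1/10$ of $\psi'$, so their defect is at most $4/10$. They form a homotopy in $Q_n$ from $\phi$ to $\psi'$ that is fixed on $\partial D$. ∎

### 4.3. The classical groups

Let $A$ be classical. Then $A_0=\{c\in A:c^*=c^\dagger\}$ is a real $C^*$-algebra. Write $|g|=(g^\dagger g)^{1/2}$. The homotopy $g|g|^{-t}$ retracts $G_n$ onto $K_n=U_n(A_0)$. So the classical case of Proposition 4.1 follows from the $C^*$-case and the next lemma. For the torus the lemma is a theorem of Pettet and Souto [PS]; for the method, compare Bergeron [Be].

**Lemma 4.5.** *The space $\mathrm{Hom}(\pi,G_n)$ deformation retracts onto $\mathrm{Hom}(\pi,K_n)$.*

*Proof.* Embed $(M_n(A),\dagger)$ unitally in some $M_d(\mathbb C)$. On $M_d(\mathbb C)^4$ put $\mathsf m=\sum_i[x_i,x_i^\dagger]$. By Neeman and Schwarz [N, S], the flow $\dot x_i=-[\mathsf m,x_i]$ extends continuously to infinite time, and gives a deformation retraction onto $\mathsf m^{-1}(0)$. By Kempf and Ness [KN], a point of $\mathsf m^{-1}(0)$ minimizes the Hilbert–Schmidt norm on the closure of its conjugation orbit.

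Embed $\mathrm{Hom}(\pi,G_n)$ in $M_d(\mathbb C)^4$, as a closed subset, by $(a,a^{-1},b,b^{-1})$. For $g\in G_n$ we have $[g,g^\dagger]^*=-[g^{-1},(g^{-1})^\dagger]$. Thus $\mathsf m\in\mathfrak g_n$ along this subset, and the flow preserves it. The flow fixes $\mathrm{Hom}(\pi,K_n)$.

An irreducible complex representation of $\pi$ is one-dimensional or, for the Klein bottle, has a basis in which $a$ is diagonal and $b$ is a multiple of a $2\times2$ permutation matrix. Every orbit closure contains a semisimple representation, and hence a tuple of normal matrices. Among matrices with given eigenvalues, the normal ones are exactly those of least Hilbert–Schmidt norm. So $a$ and $b$ are normal wherever $\mathsf m=0$.

At such a point the Fuglede–Putnam theorem gives $bf(a^\varepsilon)=f(a)b$ for continuous $f$, and shows that $|b|$ commutes with $a$. Therefore $(a|a|^{-t},b|b|^{-t})$ is a representation for $0\le t\le1$. This completes the retraction. ∎

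## 5. Proof of the main theorem

We now assemble the pieces and treat degree zero.

**Theorem 5.1.** *Let $M$ be a closed, connected, aspherical surface and $A$ a Banach $*$-algebra. If $M$ is the torus or the Klein bottle, assume that $A$ is a real or complex $C^*$-algebra, or is classical.*

*(a) The map $\mathrm{Hom}(\pi_1M,U_\infty(A))\to\mathrm{Map}_*(M,BU_\infty(A))$ is a weak equivalence onto a union of components.*

*(b) The map $\alpha_m\colon K^{\mathrm{def}}_m(\pi_1M;A)\to K^{-m}(M;A)$ is an isomorphism for $m>0$ and is injective for $m=0$.*

*(c) Suppose that $\chi(M)<0$. If $M$ is non-orientable, then $\alpha_0$ is an isomorphism. If $M$ is orientable, its cokernel is isomorphic to the image of $\mathrm{Det}\colon\pi_1U_\infty(A)\to A/[A,A]$.*

*Proof.* Parts (a) and (b) follow from Propositions 2.2, 3.1 and 4.1. For (c) we must identify the flat classes.

**I. The orientable case.** The image of the first map in (1) consists of the classes of the points $(1,\gamma)\in P_n$, with $\gamma$ a loop in $G_n$. We claim that such a class is flat exactly when $\mathrm{Det}(\gamma)=0$.

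Suppose that $\mathrm{Det}(\gamma)=0$, and take $n\ge3$. By Lemma 3.4 and Proposition 7.1, $\tilde\gamma^{-1}$ is a product of commutators in $\tilde G_n$. Lemma 3.3, with $D$ a point, shows that the class is flat.

Conversely, suppose that after stabilization a path $(\rho_s,\gamma_s)$ joins $(1,\gamma)$ to $R_n$. Then $\gamma^{-1}$ is homotopic to the loop $\mu(\rho_s)$. This loop is a product of commutators of paths starting at $1$, so $\mathrm{Det}(\gamma)=0$.

The flat classes form a subgroup containing $C$, and $C$ together with the classes $(1,\gamma)$ generates $[M,BG_\infty]$. Hence the cokernel of $\alpha_0$ is $\pi_1G_\infty/\ker\mathrm{Det}$.

**II. The non-orientable case.** Every element of $\tilde G_n$ is a product of squares. So Lemma 3.3, with $D$ a point, shows that every class is flat. ∎

**Remark 5.2.** For the Klein bottle and classical $A$, the map $\alpha_0$ is also onto. Indeed, $A_0$ is a product of matrix algebras over $\mathbb R$, $\mathbb C$ and $\mathbb H$. Every real, complex or quaternionic bundle over the Klein bottle is stably a sum of flat line bundles, as one sees from $w_1$, $w_2$ and $c_1$. In particular, the case $A=\mathbb C$ gives a proof of Ramras's theorem without Yang–Mills theory.

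**Corollary 5.3.** *Let $A$ be a unital complex $C^*$-algebra and $M^g$ the orientable surface of genus $g\ge1$. For $m>0$,*
$$K^{\mathrm{def}}_m(\pi_1M^g;A)\cong K_m(A)^2\oplus K_{m+1}(A)^{2g}.$$
*For $g\ge2$, the map $\alpha_0$ is an isomorphism if and only if $A$ has no tracial state.*

*Proof.* The formula follows from Bott periodicity and the stable splitting of $M^g$ into spheres. The loop $e^{2\pi it}$ has determinant $2\pi i\cdot1$, which is nonzero in $A/[A,A]$ if there is a tracial state. If there is none, then $A=[A,A]$ by Pop's theorem [P]. ∎

**Corollary 5.4.** *Let $\chi(M)<0$, and let $G_n$ be one of the families listed in Section 2.1(iii). Then*
$$\mathrm{Hom}(\pi_1M,G_\infty)\to\mathrm{Map}_*(M,BG_\infty)$$
*is a weak equivalence, unless $M$ is orientable and $G_n$ is $U(n)$, $U(n,n)$ or $GL_n(\mathbb C)$. In those cases it is a weak equivalence onto the components with $c_1=0$.*

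*Proof.* In the three exceptional families, $\mathrm{Det}$ measures the winding number of the ordinary determinant. In the others, for large $n$ either $\pi_1G_n$ is finite or $\mathfrak g_n$ is perfect, so $\mathrm{Det}$ vanishes on $\pi_1G_n$. ∎

For example, when $g\ge2$,
$$\mathrm{Hom}(\pi_1M^g,Sp_\infty(\mathbb R))\simeq U^{2g}\times\mathbb Z\times BU.$$
Corollary 5.4 and Lemma 4.5 also show that the map from unitary to general linear deformation $K$-theory, in the sense of [R3], is a weak equivalence for every aspherical surface group.

## 6. Failure for the torus

In this section we show that the hypothesis on $A$ cannot be omitted for the torus. For a Banach algebra $\mathcal B$ we use the groups $GL_n(\mathcal B)$, as in Section 2.1(ii).

**Theorem 6.1.** *There is a unital complex Banach algebra $\mathcal B$ such that, for the torus and the groups $GL_n(\mathcal B)$, the kernel of $\alpha_m$ has an element of infinite order for every $m>0$.*

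For each $m$ we build an algebra in which every commuting pair determines a finite weighted configuration of points of $S^m$. The weights lie in a discrete set, so these configurations carry homotopical information.

### 6.1. The algebra

Fix $m\ge1$ and $z_0\in S^m$, and let $\mathcal L=C^1(S^m,\mathbb C)$. Put $X=Y\times\mathbb B$, where
$$Y=\{(s,t)\in\mathbb C^2:\tfrac12<|s|,|t|<2\}$$
and $\mathbb B$ is the open unit ball in $\{(\xi,\eta)\in\mathcal L^2:\xi(z_0)=\eta(z_0)=0\}$. The local coordinates $(\log s+\xi,\log t+\eta)$ identify each tangent space of $X$ with $\mathcal L^2$.

For $z\in S^m$ define
$$u_z=se^{\xi(z)},\qquad v_z=te^{\eta(z)},\qquad\omega_z=d\log u_z\wedge d\log v_z.$$
Call a bounded alternating form on $\mathcal L^2$ *local* if it is given by
$$\big((\phi,\psi),(\phi',\psi')\big)\longmapsto\lambda(\phi\psi'-\phi'\psi)$$
for some $\lambda\in\mathcal L^*$. Evaluating on $((\phi,0),(0,1))$ recovers $\lambda(\phi)$, so the local forms make up a closed subspace. The form $\omega_z$ is local, and its functional is evaluation at $z$, which we denote by $[z]$.

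Let $\mathcal O$ be the algebra of bounded holomorphic functions on $X$ with bounded differential. Let $\mathcal J$ be the space of bounded holomorphic maps from $X$ to the Banach space of alternating forms modulo local ones. Give $\mathcal B_m=\mathcal O\oplus\mathcal J$ the product
$$(f,\sigma)(g,\tau)=(fg,\ f\tau+g\sigma+df\wedge dg).\tag{2}$$
This is a truncation of the Fedosov product (see [CQ]). It is associative and bounded, so $\mathcal B_m$ is a unital Banach algebra in a suitable equivalent norm.

Since $du_z\wedge dv_z$ is local, the invertible elements $(u_z,0)$ and $(v_z,0)$ commute. They define a representation $\rho_z\colon\mathbb Z^2\to GL_1(\mathcal B_m)$. It depends continuously on $z$, because $z\mapsto[z]$ is norm continuous in $\mathcal L^*$.

**Lemma 6.2.** *The family $z\mapsto\rho_z$ becomes null-homotopic in $\mathrm{Map}_*(T^2,BGL_1(\mathcal B_m))$.*

*Proof.* The homomorphism $GL_1(\mathcal B_m)\to GL_1(\mathcal O)$ is a homotopy equivalence, since $\mathcal J^2=0$. Over the commutative algebra $\mathcal O$, the pairs $(se^{c\xi(z)},te^{c\eta(z)})$ with $0\le c\le1$ contract the family. ∎

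### 6.2. The invariant

**Proposition 6.3.** *There are norm-continuous maps $\Lambda\colon\mathrm{Hom}(\mathbb Z^2,GL_N(\mathcal B_m))\to\mathcal L^*$ that are additive under block sum, are invariant under conjugation, and satisfy $\Lambda(\rho_z)=[z]$. With $d_N=(N!)!$, each $d_N\Lambda(\rho)$ is a finite integer combination of the functionals $[z]$.*

*Proof.* Let $\rho$ be a commuting pair, and let $u,v\colon X\to GL_N(\mathbb C)$ be its image over $\mathcal O$. For a Laurent polynomial $h$ in two variables put
$$\Phi=du\wedge dv-dv\wedge du,\qquad\Omega_h=\tfrac12\,\mathrm{tr}\big(h(u,v)\Phi\big).$$
By (2), the fact that $\rho$ commutes says that, modulo local forms, $\Phi$ has the form $[u,\cdot]+[v,\cdot]$. Such terms do not contribute to $\Omega_h$. So $\Omega_h$ is local at every point of $X$.

On any open set, $\Omega_h$ is unchanged when $(u,v)$ is conjugated by a holomorphic matrix function $g$. To see this, use the product (2) without dividing by local forms. Then $\Phi$ is the commutator of the lifts $(u,0)$ and $(v,0)$. Conjugating these lifts by $(g,0)$ conjugates $\Phi$ by $g$, and changing the lifts alters $\Phi$ only by terms $[u,\cdot]+[v,\cdot]$.

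Let $\Omega=\Omega_h$ for $h=(uv)^{-1}$. Define $\Lambda(\rho)(\phi)$ to be the average of $\Omega((\phi,0),(0,1))$ over the torus $\{|s|=|t|=1\}\times\{0\}$. All the stated properties except the last are now clear. We prove the last in two steps.

*Step 1: finite support.* On a suitable nonempty open set the joint eigenvalues of $(u,v)$ are holomorphic, and on a smaller one a joint eigenspace has constant dimension. By induction, there is a nonempty connected open set $O\subset X$ on which $u$ and $v$ can be made upper triangular by a holomorphic conjugation. Let $(u_i,v_i)$ be the pairs of diagonal entries. After shrinking $O$, any two of them are either identical or nowhere equal. On $O$ we have
$$\Omega_h=\sum_ih(u_i,v_i)\,du_i\wedge dv_i.$$
Choosing $h$ to separate the eigenvalues at a given point, we find that each $\omega_i=d\log u_i\wedge d\log v_i$ is local there.

The form $\omega_i$ has rank at most two. If $\lambda$ is its functional, then the bilinear form $\lambda(\phi\psi)$ has rank at most one. When $\lambda\ne0$, the kernel of this bilinear form is an ideal of codimension one in $\mathcal L$ on which $\lambda$ vanishes. Hence $\lambda$ is a multiple of a point evaluation.

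Thus $\omega_i=c_i\,\omega_{z_i}$, where $c_i=\omega_i((1,0),(0,1))$ is holomorphic. Shrink $O$ so that each $c_i$ is identically zero or nowhere zero, and disregard the indices of the first kind. For real-valued $\phi$, the function
$$\phi(z_i)=\omega_i((\phi,0),(0,1))/c_i$$
is both real and holomorphic on $O$. So each $z_i$ is constant.

Let $Z$ be the finite set of the points $z_i$. On $O$ we have
$$\Omega=\sum_{z\in Z}F_z\,\omega_z,\qquad F_z\,\omega_z=\sum_{i:\,z_i=z}d\log u_i\wedge d\log v_i.\tag{3}$$
Here $F_z=\Omega((\phi_z,0),(0,1))$, for any $\phi_z\in\mathcal L$ that equals $1$ at $z$ and $0$ on the rest of $Z$. So $F_z$ extends holomorphically to $X$, and the first equation of (3) holds on all of $X$. Consequently $\Lambda(\rho)=\sum_{z\in Z}n_z(0)\,[z]$, where for $e\in\mathbb B$
$$n_z(e)=(2\pi i)^{-2}\int_{\{|s|=|t|=1\}\times\{e\}}F_z\,\omega_z.$$

*Step 2: integrality.* Let $Y_e=Y\times\{e\}$ be a slice that meets $O$. The orderings of the joint spectrum of $(u,v)$ form an analytic subset of $Y_e\times(\mathbb C^*\times\mathbb C^*)^N$. It is proper over $Y_e$, with at most $N!$ points in each fibre.

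Take the irreducible component that contains the graph of $(u_i,v_i)_i$ over a small ball in $Y_e\cap O$, and resolve its singularities. We obtain a connected complex surface $\hat Y$ and a proper holomorphic map $f\colon\hat Y\to Y_e$ of degree $d$, with $1\le d\le N!$.

On $\hat Y$ the $u_i$ and $v_i$ are globally defined, nowhere vanishing holomorphic functions. The second equation of (3) holds on an open subset of $\hat Y$, and hence everywhere. So the class
$$\kappa=(2\pi i)^{-2}[F_z\omega_z]\in H^2(Y_e;\mathbb C)$$
has integral pullback $f^*\kappa$. Applying the Gysin map of $f$ shows that $d\cdot\kappa$ is integral.

Thus $d_Nn_z(e)\in\mathbb Z$ for all $e$ in a nonempty open set. Since $n_z$ is holomorphic on $\mathbb B$, it is constant, and $d_Nn_z(0)\in\mathbb Z$. ∎

*Proof of Theorem 6.1.* Let $\mathcal Z$ be the group of finite integer combinations of points of $S^m$ with total weight zero, in the flat topology. By Kantorovich duality, the flat norm on $\mathcal Z$ is bounded by a constant multiple of the norm of $\mathcal L^*$. Almgren's theorem [A] gives $\pi_j\mathcal Z\cong\tilde H_j(S^m;\mathbb Z)$, with the map $z\mapsto[z]-[z_0]$ corresponding to the fundamental class. So $\mathcal Z$ is a $K(\mathbb Z,m)$ up to weak equivalence.

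Let $\theta$ be any representation, of rank $N-1$ say. By Proposition 6.3, the formula
$$\rho\longmapsto d_N\big(\Lambda(\rho)-\Lambda(\theta)-[z_0]\big)$$
defines a continuous map to $\mathcal Z$ from the path component of $\rho_{z_0}\oplus\theta$ in $\mathcal M(\mathbb Z^2)$. It sends $\rho_z\oplus\theta$ to $d_N([z]-[z_0])$. So the family $\rho_z\oplus\theta$ is nonzero in $H_m(\mathcal M(\mathbb Z^2);\mathbb Q)$, for every $\theta$.

By the group completion theorem, the family $\rho_z$ is nonzero in the rational homology of $\Omega B\mathcal M(\mathbb Z^2)$. Its translate to the identity component therefore has infinite order in $K^{\mathrm{def}}_m$. By Lemma 6.2 it lies in the kernel of $\alpha_m$.

Finally, let $\mathcal B$ be the $\ell^\infty$-product of the algebras $\mathcal B_m$. Use $\rho_z$ in the $m$th factor and the trivial representation in the others. The resulting class lies in the kernel of $\alpha_m$, and projection to $\mathcal B_m$ shows that it has infinite order. ∎

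## 7. Appendix: Commutators in Banach–Lie groups

The following fact was used in Sections 3 and 5. The homomorphism is modelled on [HS], and the differential equation is Rouvière's [Ro]. For the kernel of the determinant in $C^*$-algebras, see Robert [Rb]. We claim no novelty, but give a proof because we need the statement without closures.

**Proposition 7.1.** *Let $G$ be a Banach–Lie subgroup of the units of a Banach algebra, with Lie algebra $\mathfrak g$. There is a homomorphism $\Delta_G\colon\tilde G\to\mathfrak g/[\mathfrak g,\mathfrak g]$ with $\Delta_G(\exp x)=x$. Its kernel is the commutator subgroup of $\tilde G$.*

*Proof.* For small $x$ and $y$, the Campbell–Hausdorff formula reads
$$Z(x,y):=\log(e^xe^y)=x+\int_0^1\psi\big(e^{\mathrm{ad}\,x}e^{s\,\mathrm{ad}\,y}\big)y\,ds,\qquad\psi(\zeta)=\frac{\zeta\log\zeta}{\zeta-1}.$$
The function $\psi(\zeta)-1$ is divisible by $\zeta-1$, and
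$$e^{\mathrm{ad}\,x}e^{s\,\mathrm{ad}\,y}-1=(e^{\mathrm{ad}\,x}-1)e^{s\,\mathrm{ad}\,y}+(e^{s\,\mathrm{ad}\,y}-1).$$
Hence
$$Z(x,y)=x+y+[x,E(x,y)]+[y,F(x,y)],\tag{4}$$
where $E$ and $F$ are analytic, $\mathfrak g$-valued and zero at the origin. So $\log$ is a local homomorphism to $\mathfrak g/[\mathfrak g,\mathfrak g]$. It extends to the simply connected group $\tilde G$, and this defines $\Delta_G$.

Next we show that for small $x_0$ and $y_0$, the element $\exp(x_0+y_0)$ is the product of a conjugate of $\exp x_0$ and a conjugate of $\exp y_0$. Put $Z_t(x,y)=t^{-1}Z(tx,ty)$, so that $Z_0(x,y)=x+y$. Define analytic functions of $(t,x,y)$ by
$$p=\frac{t\,\mathrm{ad}\,x}{1-e^{-t\,\mathrm{ad}\,x}}\,t^{-1}F(ty,tx),\qquad q=\frac{t\,\mathrm{ad}\,y}{e^{t\,\mathrm{ad}\,y}-1}\,t^{-1}E(ty,tx).$$
The system $\dot x=[x,p]$, $\dot y=[y,q]$ has the zero solution. It therefore has a solution on $0\le t\le1$ for all small initial values $(x_0,y_0)$. This solution moves $x$ and $y$ within their adjoint orbits under $\tilde G$.

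Put $g=e^{tx}e^{ty}$ along the solution. By (4),
$$e^{-tx}\,\dot g\,e^{-ty}=x+y+(1-e^{-t\,\mathrm{ad}\,x})p+(e^{t\,\mathrm{ad}\,y}-1)q=Z_t(y,x).$$
Conjugation by $e^{tx}$ carries $Z_t(y,x)$ to $z(t):=Z_t(x,y)$. Hence $\dot g=zg$. Since $g=\exp(tz)$ and $\exp$ has invertible differential near $0$, it follows that $\dot z=0$. Thus $\exp(x_0+y_0)=\exp x(1)\exp y(1)$, as claimed.

Let $e(x)$ be the class of $\exp x$ in the abelianization of $\tilde G$. We have shown that $e$ is additive near $0$. By scaling it is additive everywhere, and it is surjective.

The map $e$ is invariant under the adjoint action, so it kills
$$e^{\mathrm{ad}\,x}y'-y'=[x,y],\qquad y=\frac{e^{\mathrm{ad}\,x}-1}{\mathrm{ad}\,x}\,y'.$$
For small $x$, every $y\in\mathfrak g$ has this form. Hence $e$ kills $[\mathfrak g,\mathfrak g]$, and it is inverse to the map that $\Delta_G$ induces on the abelianization. ∎

## References

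[A] F. J. Almgren, The homotopy groups of the integral cycle groups, *Topology* 1 (1962), 257–299.

[AB] M. F. Atiyah and R. Bott, The Yang–Mills equations over Riemann surfaces, *Philos. Trans. Roy. Soc. London Ser. A* 308 (1983), 523–615.

[AS] M. F. Atiyah and G. B. Segal, Equivariant $K$-theory and completion, *J. Differential Geometry* 3 (1969), 1–18.

[Be] M. Bergeron, The topology of nilpotent representations in reductive groups and their maximal compact subgroups, *Geom. Topol.* 19 (2015).

[BGG] S. B. Bradlow, O. García-Prada and P. B. Gothen, Homotopy groups of moduli spaces of representations, *Topology* 47 (2008); arXiv:math/0506444.

[Bu] U. Bunke, Group completion of representation spaces and $E$-theory, arXiv:2611.41291.

[CQ] J. Cuntz and D. Quillen, Algebra extensions and nonsingularity, *J. Amer. Math. Soc.* 8 (1995), 251–289.

[D] M. Dadarlat, Approximately unitarily equivalent morphisms and inductive limit $C^*$-algebras, *$K$-Theory* 9 (1995), 117–137.

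[H] N. J. Hitchin, Lie groups and Teichmüller space, *Topology* 31 (1992), 449–473.

[HS] P. de la Harpe and G. Skandalis, Déterminant associé à une trace sur une algèbre de Banach, *Ann. Inst. Fourier* 34 (1984), 241–260.

[KN] G. Kempf and L. Ness, The length of vectors in representation spaces, in *Algebraic Geometry*, Lecture Notes in Math. 732, Springer, 1979, 233–243.

[L1] T. Lawson, The product formula in unitary deformation $K$-theory, *$K$-Theory* 37 (2006), 395–422.

[L2] T. Lawson, The Bott cofiber sequence in deformation $K$-theory and simultaneous similarity in $U(n)$, *Math. Proc. Cambridge Philos. Soc.* 146 (2009); arXiv:0809.0466.

[LV] T. A. Loring and F. Vides, Local matrix homotopies and soft tori, *Banach J. Math. Anal.* 12 (2018).

[MS] D. McDuff and G. Segal, Homology fibrations and the "group-completion" theorem, *Invent. Math.* 31 (1976), 279–284.

[N] A. Neeman, The topology of quotient varieties, *Ann. of Math.* 122 (1985), 419–459.

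[P] C. Pop, Finite sums of commutators, *Proc. Amer. Math. Soc.* 130 (2002), 3039–3041.

[PS] A. Pettet and J. Souto, Commuting tuples in reductive groups and their maximal compact subgroups, *Geom. Topol.* 17 (2013), 2513–2593.

[R1] D. A. Ramras, Yang–Mills theory over surfaces and the Atiyah–Segal theorem, *Algebr. Geom. Topol.* 8 (2008), 2209–2251; arXiv:0710.0681.

[R2] D. A. Ramras, The stable moduli space of flat connections over a surface, *Trans. Amer. Math. Soc.* 363 (2011); arXiv:0810.1784.

[R3] D. A. Ramras, The topological Atiyah–Segal map, arXiv:1607.06430.

[Rb] L. Robert, Normal subgroups of invertibles and of unitaries in a $C^*$-algebra, arXiv:1603.01884.

[Ro] F. Rouvière, Espaces symétriques et méthode de Kashiwara–Vergne, *Ann. Sci. École Norm. Sup.* 19 (1986), 553–581.

[RW] O. Randal-Williams, "Group-completion", local coefficient systems and perfection, *Q. J. Math.* 64 (2013), 795–803.

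[S] G. W. Schwarz, The topology of algebraic quotients, in *Topological Methods in Algebraic Transformation Groups*, Progr. Math. 80, Birkhäuser, 1989, 135–151.

[W] R. Willett, An Atiyah–Segal homomorphism for approximate representations of infinite groups, and almost multiplicative ucp maps, arXiv:2610.24252.
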